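\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}{Result}
\newtheorem{clm}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\mst}{\mathsf{mst}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Lower bounds for regular expressions and monotone circuits via forced clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound method for regular expressions, monotone arithmetic circuits and tropical circuits that needs neither homogeneity nor the absence of large rectangles.
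First, we determine how well pure dynamic programming can approximate a minimum spanning tree. On $n$ vertices, a smallest $(\min,+)$ circuit with approximation factor $r\geq 5$ has size $2^{n/2^{\Theta(r)}}$, up to a polynomial factor. So every constant factor costs size $2^{\Omega(n)}$, and the best factor possible in polynomial size is $\Theta(\log n)$. This answers a question of Jukna and Seiwert.
Second, we determine the cost of complementing a disjoint union of polynomially many subcubes of $\{0,1\}^n$, the simplest kind of unambiguous expression. For every $\epsilon>0$, the complement can require monotone arithmetic circuits and DNNF circuits of size $2^{n^{1/2-\epsilon}}$, and the exponent $1/2$ is optimal. Rectangle covers cannot give more than a quasi-polynomial bound for this problem.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A regular expression without stars is a formula over the free semiring, and many lower bounds on the length of such expressions come from circuit complexity. Cseresnyes and Seiwert \cite{CS} made this connection systematic. They showed that an expression for a language $L\subseteq\{0,1\}^n$ is at least as large as a smallest monotone arithmetic formula with $L$ as its set of exponent vectors, and they carried the log-product method over to expressions.

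These methods, like the classical ones for monotone arithmetic circuits, write the language as a union of few products and then show that each product is small. There are two situations in which this plan fails. The first arises when words can have different lengths and can repeat letters. This is the difficulty behind \cite[Problem~3]{CS}, and it is the normal situation for tropical circuits that only approximate an optimum. The second arises when the language really is a union of few products. This always happens for the complement of a language with a small unambiguous description. In this paper we prove nearly matching upper and lower bounds for a basic problem of each kind.

\subsection{Related work}

\paragraph*{Decomposition into products}
A \emph{rectangle} is a set of words that is a Cartesian product with respect to some partition of the positions into two parts. Bounding the size of rectangles or similar products gives lower bounds for monotone arithmetic and tropical circuits \cite{JS82}, for context-free grammars \cite{Filmus} and for circuits in decomposable negation normal form (DNNF) \cite{BCMS}. For formulas one can use products with logarithmically many factors \cite{HY,CS}.

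\paragraph*{Tropical circuits and approximation}
Circuits with $\min$ and $+$ gates model \emph{pure dynamic programming}; the Floyd--Warshall and Held--Karp algorithms are examples. Jukna and Seiwert \cite{JS19} showed that computing the weight of a minimum spanning tree exactly requires size $2^{\Omega(\sqrt n)}$. For the spanning tree polynomial, bounds of the form $2^{\Omega(n)}$ are given in \cite{JS82,CDGM}. Jukna and Seiwert \cite{JS20} then began the study of approximating circuits. They asked whether the spanning tree problem becomes easy once a small constant factor is allowed; see also the monograph \cite{Jukna}. Their lower bounds for approximate minimization come from the monotone boolean complexity of the corresponding decision problem.

\paragraph*{Complementation}
For expressions of length $N$ describing finite languages, intersection and shuffle cause a blow-up of $N^{\Theta(\log N)}$ \cite{CS}. Complementation is exponential, as the non-palindromes of a fixed length show, but this example relies on ambiguity. For disjoint unions of subcubes, also called unambiguous DNFs, G\"o\"os, Kiefer and Yuan \cite{GKY} proved a quasi-polynomial lower bound on nondeterministic automata (NFAs) for the complement. They used the DNFs of Balodis et al.\ \cite{BBGJK}, which were recently improved by Pabbaraju \cite{Pab}. Vinall-Smeeth \cite{VS} extended the bound to structured DNNFs. Whether deterministic DNNFs can be negated at polynomial cost was left open by Darwiche and Marquis \cite{DM}. As reported in \cite{BP}, Van den Broeck \cite{VdB} recently obtained a superpolynomial lower bound.

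\paragraph*{Strengths and limitations}
Reduction to boolean complexity works for all approximation factors at once. For spanning trees it gives nothing, because connectivity has monotone circuits of polynomial size. Monotone depth bounds such as \cite{RM} can be combined with depth reduction \cite{VSBR} to treat circuits of low degree. They do not help either, since connectivity has monotone depth $O(\log^2 n)$.

Rectangle bounds are simple and often tight. However, if $K$ is a disjoint union of $m$ subcubes, then by a theorem of Yannakakis \cite{Yann} the complement of $K$ is a union of $m^{O(\log m)}$ rectangles, for every partition of the positions.

\paragraph*{Our contribution}
Instead of counting the words of a subexpression, we record which sets of letters are met by \emph{all} of its words. This is the information that Razborov's method \cite{Razborov} keeps about negative test inputs. We follow it along one derivation only, so errors add up over the length of one word and not over all gates. We cut the derivation into pieces, much as in depth reduction \cite{VSBR}, and use a union bound to show that on a random input no piece makes much progress. The last step follows the pattern of the time--space tradeoffs of Borodin and Cook \cite{BC}.

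\section{Results}\label{sec:results}

\paragraph*{Approximating minimum spanning trees}
For nonnegative edge weights $x$ on the complete graph with $n\geq3$ vertices, let $\mst(x)$ be the weight of a minimum spanning tree. Let $\mathsf{Min}_r(n)$ be the size of a smallest $(\min,+)$ circuit whose value always lies between $\mst(x)$ and $r\cdot\mst(x)$.

\begin{result}[Spanning trees, Corollary~\ref{cor:mst} and Proposition~\ref{prop:mst-upper}]\label{res:mst}
We have
\[
\mathsf{Min}_r(n)\geq 2^{n/2^{O(r)}}\ \text{ for all } r\geq 1,
\qquad
\mathsf{Min}_r(n)\leq 2^{n/2^{\Omega(r)}}\cdot n^{O(1)}\ \text{ for all } r\geq 5.
\]
\end{result}
The factor $r$ may depend on $n$. Thus factor $O(\log n)$ is possible in polynomial size, and factor $o(\log n)$ is impossible even in size $2^{n^{0.99}}$. The lower bound also holds for the metric traveling salesman problem.

\paragraph*{Blow-up of complementation}
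A \emph{subcube} of $\{0,1\}^n$ is described by a concatenation of $n$ factors, each of which is $0$, $1$ or $(0+1)$. A disjoint union of $m$ subcubes has an unambiguous expression of length $O(mn)$, and a deterministic DNNF of size $O(mn)$.

\begin{result}[Complementation, Theorem~\ref{thm:compl} and Proposition~\ref{prop:compl-upper}]\label{res:compl}
For every $\epsilon>0$ and all large $n$, there is a disjoint union of $n^{O(1)}$ subcubes of $\{0,1\}^n$ whose complement requires monotone arithmetic circuits, DNNFs and context-free grammars of size
\[ 2^{n^{1/2-\epsilon}}. \]
The complement of every disjoint union of $n^{O(1)}$ subcubes has an expression of length $2^{O(\sqrt n\log^2 n)}$.
\end{result}
The circuits in this result may split the positions in any way, and differently for different words. The upper bound comes from a decision tree. So in the worst case, these much stronger models do not improve on the exponent reached by decision trees.

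\paragraph*{The spread bound}
The lower bound in Result~\ref{res:compl} follows from a general tradeoff between size and word length (Theorem~\ref{thm:spread}). The same tradeoff yields explicit hitting set problems on which the greedy algorithm reaches a logarithmic factor, while $(\min,+)$ circuits need exponential size even for a large polynomial factor (Corollary~\ref{cor:hitting}).

\subsection{Organization}
Section~\ref{sec:prelim} translates all our models into grammars. Section~\ref{sec:forced} introduces forced clauses and the decomposition of derivations. We apply it to spanning trees in Section~\ref{sec:mst}. Section~\ref{sec:spread} proves the spread bound, and Section~\ref{sec:apps} applies it to complementation and to hitting sets. Section~\ref{sec:conc} discusses limits and open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the logarithm to base $2$.

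\subsection{Grammars, expressions and circuits}\label{sec:grammars}

A \emph{grammar} over an alphabet $\Sigma$ is a context-free grammar with rules of the forms
\[ A\to A'A'',\qquad A\to A',\qquad A\to a\ \ (a\in\Sigma),\qquad A\to\epsilon. \]
Its \emph{size} is the number of nonterminals. Its language may be infinite. In a \emph{derivation tree}, every node is labeled by a nonterminal and has at most two children, and every leaf \emph{carries} a letter or $\epsilon$.

The \emph{length} of a regular expression is the number of nodes in its syntax tree. Taking one nonterminal per node turns an expression of length $s$ into a grammar of size $s$; a star node $A$ with child $A'$ gets the rules $A\to\epsilon$ and $A\to A'A$. An NFA with $s$ states gives a grammar of size $s+|\Sigma|+1$.

A \emph{circuit} has addition and multiplication gates of fan-in two, and its inputs are letters or constants. Its \emph{size} is the number of nodes. We assume that every node has a path to the output and that the absorbing constant of the semiring has been eliminated. The \emph{grammar of the circuit} has one nonterminal per node. An addition gate $A$ with inputs $A',A''$ gets the rules $A\to A'$ and $A\to A''$, and a multiplication gate gets the rule $A\to A'A''$. An input node derives its letter, or $\epsilon$ if it is a constant. We use three kinds of circuits.
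\begin{itemize}
\item A \emph{monotone arithmetic circuit} uses $+$ and $\times$, variables and positive constants. It \emph{produces} the set of exponent vectors of its polynomial, and we view these vectors as words.
\item A \emph{DNNF} uses $\vee$ and $\wedge$, and its letters are the literals $x_i,\bar x_i$. No variable occurs below both inputs of an $\wedge$ gate. It is \emph{deterministic} if no assignment satisfies both inputs of an $\vee$ gate. Our lower bound does not assume this.
\item A \emph{tropical circuit} uses $\min$ as addition and $+$ as multiplication, with variables and real constants as inputs.
\end{itemize}

\subsection{Clauses and tropical circuits}

A \emph{clause} is a subset of $\Sigma$. A word or a set of letters \emph{hits} a clause if it contains one of its letters. A \emph{hitting set} of a family $\CC$ of clauses is a set of letters that hits all of them. For weights $x\in\mathbb{R}_{\geq0}^{\Sigma}$, let $\opt(x)$ be the minimum weight of a hitting set. A tropical circuit \emph{$r$-approximates} this problem if its value lies between $\opt(x)$ and $r\cdot\opt(x)$ for all $x$. If $\Sigma$ is the edge set of a complete graph and $\CC$ is its family of cuts, then $\opt=\mst$.

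The following observation is standard, see \cite{JS20}.

\begin{lem}\label{lem:trop}
Let $G$ be the grammar of a tropical circuit that $r$-approximates the hitting set problem of $\CC$. Then every word of $L(G)$ hits all clauses of $\CC$. For every hitting set $H$, some word of $L(G)$ has length at most $r|H|$ and uses only letters of $H$.
\end{lem}
\begin{proof}
The value $f(x)$ of the circuit is the minimum, over the finitely many derivation trees, of the weight of the derived word plus a constant depending on the tree. Hence $f_0(x):=\lim_{\lambda\to\infty}f(\lambda x)/\lambda$ is the minimum weight of a word of $L(G)$, with letters counted with multiplicity. Since $\opt(\lambda x)=\lambda\,\opt(x)$, we have $\opt\leq f_0\leq r\cdot\opt$.

Given a word of $L(G)$, give its letters weight $0$ and all other letters weight $1$. Then $\opt(x)\leq f_0(x)=0$, so the word hits all clauses. Given $H$, give its letters weight $1$ and all other letters weight $r|H|+1$. Then $f_0(x)\leq r|H|$, and a word of minimum weight is as required.
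\end{proof}

\section{Forced clauses}\label{sec:forced}

Fix a grammar $G$ of size $s$ and a family $\CC$ of clauses. A nonterminal $A$ \emph{forces} a clause if every word derived from $A$ hits it. Let $D(A)\subseteq\CC$ be the set of clauses forced by $A$. For a node $v$ of a derivation tree with label $A$, let $D(v)=D(A)$. For example, the expression $(a+b)(a+c)$ forces exactly the clauses that contain $\{a,b\}$ or $\{a,c\}$.

In what follows, every node counts as lying below itself.

\begin{defi}[Pieces]
A \emph{piece} $P$ of a derivation tree consists of a node, its \emph{root}, and at most three proper descendants of the root, its \emph{holes}. No hole lies below another. The \emph{letters} of $P$ are those carried by the leaves below the root that are not below a hole. The \emph{length} $|P|$ is the number of these letters, counted with multiplicity. The \emph{gain} of $P$ is
\[ \Delta(P):=D(\text{root})\setminus\bigcup_{\text{holes } v}D(v). \]
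\end{defi}

Let $\FF$ be the family of all gains of pieces, taken over all derivation trees of $G$.

\begin{lem}[Decomposition]\label{lem:decomp}
Let $P$ be a piece of a derivation tree.
\begin{enumerate}
\item[\textup{(a)}] $|\FF|\leq(s+1)^4$.
\item[\textup{(b)}] The letters of $P$ hit every clause of $\Delta(P)$.
\item[\textup{(c)}] For every real $b\geq4$, the same tree has at most $4|P|/b+4$ pieces, each of length less than $b$, whose gains together contain $\Delta(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A gain is determined by the labels of the root and the holes.

(b) If an inner node forces a clause $C$, then so does one of its children. Otherwise the label of each child derives some word that avoids $C$, and the concatenation of these words avoids $C$ too. Now let $C\in\Delta(P)$ and walk down from the root of $P$, always moving to a child that forces $C$. The walk never enters a hole. It ends in a leaf that forces $C$, and this leaf must carry a letter of $C$.

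(c) Take the subtree at the root of $P$ and delete everything strictly below the holes. Give weight $b/4$ to each hole and weight $1$ to each other leaf that carries a letter. Leaves carrying $\epsilon$ that are not holes get weight $0$. The weight of an inner node is the sum of the weights of its children.

While the root has weight at least $b$, choose a deepest node $v$ of weight at least $b/2$. Leaves and holes weigh less than $b/2$, so $v$ is an inner node. Its children weigh less than $b/2$, so $v$ weighs less than $b$. Hence $v$ is not the root, and it has at most three holes and fewer than $b$ letters below it. Record the piece formed by $v$ and these holes. Then turn $v$ into a hole of weight $b/4$ and delete everything strictly below it. When the root weighs less than $b$, record what is left as the last piece.

The initial weight is at most $|P|+3b/4$, and each round lowers it by at least $b/4$. So at most $4|P|/b+4$ pieces are recorded. Let $C\in\Delta(P)$, and take the earliest recorded piece whose root forces $C$; the last piece shows that there is one. Each of its holes is a hole of $P$ or the root of an earlier piece, and so does not force $C$. Hence $C$ lies in its gain.
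\end{proof}

If all words of $L(G)$ hit all clauses, then an entire derivation tree is a piece with gain $\CC$. We use the lemma as follows.
\begin{itemize}
\item Choose an input at random, and take the derivation of a short word for this input.
\item By (a) and a union bound, all sets in $\FF$ behave as expected on this input.
\item By (b), a short piece then gains little. By (c), the short pieces together must gain everything.
\end{itemize}

\section{The spanning tree problem}\label{sec:mst}

Let $\Sigma$ be the edge set of the complete graph on $[n]$, where $n\geq 3$. A word is \emph{connected} if its letters form a connected graph on all of $[n]$.

\subsection{Lower bound}

\begin{thm}[Connected words]\label{thm:conn}
Let $r\geq1$ and $M=\lceil e^{512r}\rceil$. Let $G$ be a grammar of size $s$ all of whose words are connected. Assume that for every Hamiltonian cycle, some word of $L(G)$ has length at most $rn$ and uses only edges of this cycle. Then
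\[ \ln(s+1)\geq \frac{n}{1352\,M^8}. \]
\end{thm}

The idea is the following. Every arc of the cycle defines a cut that must be gained, and a piece can gain it only by reading one of the two edges at the ends of the arc. The arcs gained by one piece all contain a vertex from a sparse set that is fixed in advance, and usually this vertex lies well inside the arc. So an edge at distance $d$ from that set is useful only for arcs of length $\Theta(d)$. Each of the roughly $\log M$ scales of length then costs $\Omega(n)$ letters.

We use the bounded differences inequality for permutations \cite{Maurey,McD}. If a function $F$ of a uniformly random permutation of $n$ elements changes by at most $c$ whenever two elements are swapped, then for all $t>0$
\begin{equation}\label{eq:maurey}
\Pr[F\geq\EE F+t]\leq\exp\big(-t^2/(2nc^2)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
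Assume to the contrary that $(s+1)^4<\exp(n/(338M^8))$. Since $s\geq 1$, this implies $n\geq4M^2$. Hence $M<n/2$ and $b:=n/M^2\geq4$.

For every vertex set $I$ with $1\leq|I|\leq M$, let $\CC$ contain the clause of all edges with exactly one endpoint in $I$. We identify this clause with $I$. Connected words hit all these clauses.

Call $\Delta\in\FF$ \emph{small} if some set of fewer than $b$ edges hits all its clauses. For every small $\Delta$, fix one such edge set and let $U=U(\Delta)$ be its set of endpoints. Then $|U|\leq2b$, and every $I\in\Delta$ meets $U$. For every $I\in\Delta$, fix a vertex of $I\cap U$ as its \emph{anchor}.

Only now do we place the vertices on a cycle with $n$ positions, in uniformly random order. An \emph{arc} is a set of $L$ consecutive vertices with $1\leq L\leq M$, and its \emph{value} is $1/L$. Let $\Delta$ be small. An arc $I\in\Delta$ with $L$ vertices is \emph{central} if its anchor is its $i$-th vertex with $\min(i,L+1-i)\geq L/4$. Define
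\begin{itemize}
\item $W$ as the total value of the arcs in $\Delta$,
\item $W_c$ as the total value of the central arcs in $\Delta$,
\item $N$ as the number of ordered pairs of distinct vertices of $U$ at distance less than $M$ on the cycle,
\end{itemize}
and let $F_\Delta:=W-2W_c+6MN$.

\begin{clm}\label{clm:typical}
There is a cycle on which $F_\Delta\leq52b$ holds for all small $\Delta$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:typical}]
Fix a small $\Delta$. Given that a set $I\in\Delta$ occupies a particular block of $L$ consecutive positions, its anchor is uniformly distributed among them. Fewer than $L/4$ positions at each end are excluded, so $I$ is central with probability at least $1/2$. Thus $\EE[W-2W_c]\leq0$. Moreover,
\[ \EE N\leq|U|^2\cdot\frac{2(M-1)}{n-1}\leq\frac{8b^2M}{n}=\frac{8b}{M}, \]
and so $\EE F_\Delta\leq48b$.

Now swap two vertices. A block of $L$ consecutive positions contributes $0$ or $\pm1/L$ to $W-2W_c$, and at most $2L$ such blocks are affected. So $W-2W_c$ changes by at most $4M$. At most $8M$ ordered pairs of positions at distance less than $M$ are affected, so $6MN$ changes by at most $48M^2$. Inequality \eqref{eq:maurey} with $c=52M^2$ and $t=4b$ gives
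\[ \Pr[F_\Delta>52b]\leq\exp\big(-n/(338M^8)\big). \]
The claim follows by a union bound over the at most $(s+1)^4$ sets in $\FF$.
\end{proof}

Fix such a cycle. Fix also a derivation tree of a word of length at most $rn$ that uses only edges of the cycle.

\begin{clm}\label{clm:value}
If $P$ is a piece of this tree with $|P|<b$, then the arcs in $\Delta(P)$ have total value at most $64b$.
\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:value}]
By Lemma~\ref{lem:decomp}\,(b), the set $\Delta=\Delta(P)$ is small. A \emph{ray} is a sequence of $M$ consecutive vertices, read in either direction. Each edge of the cycle has two rays that begin at one of its endpoints and lead away from it. Consider the at most $2b$ rays obtained in this way from the letters of $P$. By Lemma~\ref{lem:decomp}\,(b), for every arc in $\Delta$, one of the two cycle edges leaving it is a letter of $P$. Hence the arc is an initial segment of one of these rays.

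Suppose that a central arc has $L$ vertices and that its anchor is the $d$-th vertex of this ray. Then $d\leq L\leq4d$. So each pair of a ray and a vertex of $U$ on it accounts for central arcs of total value at most
\[ \sum_{L=d}^{4d}\frac1L\leq1+\ln4<3. \]

We count these pairs. In at most $2b$ of them, the vertex is the first vertex of $U$ on its ray. In every other pair, the vertex $u$ is preceded by the first vertex $u'$ of $U$ on the ray. Then $(u',u)$ is counted by $N$, and at most $M$ rays contain $u'$ before $u$. Therefore $W_c\leq3(2b+MN)$, and
\[ W=F_\Delta+2W_c-6MN\leq52b+12b=64b. \qedhere \]
\end{proof}

The whole tree is a piece with gain $\CC$. By Lemma~\ref{lem:decomp}\,(c), there are at most $4rn/b+4\leq8rn/b$ pieces of length less than $b$ whose gains contain all arcs. By Claim~\ref{clm:value}, the total value of all arcs is at most $512rn$. But there are $n$ arcs of each length, so their total value is
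\[ n\sum_{L=1}^M\frac1L>n\ln M\geq512rn, \]
a contradiction.
\end{proof}

\begin{cor}[Spanning trees]\label{cor:mst}
For all $r\geq1$ we have $\mathsf{Min}_r(n)\geq2^{n/2^{O(r)}}$.
\end{cor}
\begin{proof}
A Hamiltonian cycle is a hitting set of size $n$ for the cuts. By Lemma~\ref{lem:trop}, the grammar of an $r$-approximating circuit satisfies the assumptions of Theorem~\ref{thm:conn}. Its size $s$ is at least $2$, so $2\ln s\geq\ln(s+1)$.
\end{proof}

\begin{rem}[Traveling salesman]
Suppose that a tropical circuit approximates the length of a shortest tour within factor $r$ on all nonnegative weights that satisfy the triangle inequality. Feed it with the shortest path distances of $x$, which cost $O(n^3)$ gates. A shortest tour for these distances has length between $\mst(x)$ and $2\,\mst(x)$, so we obtain a $2r$-approximation of $\mst$. Hence every constant factor requires size $2^{\Omega(n)}$ here as well.
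\end{rem}

\subsection{Upper bound}

We combine the Held--Karp algorithm \cite{HK} with the greedy rule for online Steiner trees \cite{IW}.

\begin{prop}\label{prop:mst-upper}
For every $k\in[n]$, a tropical circuit of size $2^kn^{O(1)}$ approximates $\mst$ within factor $4+2\ln(n/k)$.
\end{prop}
For $r\geq5$, the choice $k=\lceil ne^{2-r/2}\rceil$ gives the upper bound of Result~\ref{res:mst}.

\begin{proof}
Compute all shortest path distances $d(u,v)$. The \emph{cost} of an ordering $v_1,\dots,v_n$ of the vertices is the smallest $d$-length of a path that visits exactly $v_1,\dots,v_k$, in any order, plus
\[ \sum_{i>k}\ \min_{h<i}\,d(v_i,v_h). \]
With the Held--Karp algorithm, a tropical circuit of size $2^kn^{O(1)}$ computes this cost. The underlying shortest paths form a connected graph on $[n]$, so the cost is at least $\mst(x)$.

A traversal of a minimum spanning tree gives an oriented Hamiltonian cycle $H$ of $d$-length at most $2\,\mst(x)$. We bound the cost by routing along $H$. The first $k$ vertices can be joined using each edge of $H$ at most once. For $i>k$, go forward from $v_i$ to the next vertex among $v_1,\dots,v_{i-1}$. The \emph{load} of an edge $e$ of $H$ is $1$ plus the number of these routes that use $e$. By the triangle inequality, the cost is at most the sum of $\mathrm{load}(e)\cdot d(e)$ over the edges of $H$.

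The route of $v_i$ uses $e$ exactly if $v_i$ is the first of $v_1,\dots,v_i$ that is met when going backward from $e$. For a random ordering this has probability $1/i$. So the load lies in $[0,n]$ and has expectation at most $1+\ln(n/k)$. Draw $n^4$ independent orderings. By Hoeffding's inequality, the average load of $e$ exceeds $2+\ln(n/k)$ with probability at most $e^{-2n^2}$. There are only $n!$ pairs $(H,e)$, so one list of orderings works for all of them.

Our circuit outputs the minimum cost over this list. The minimum is at most the average, which is at most $(2+\ln(n/k))\cdot2\,\mst(x)$.
\end{proof}

\section{The spread bound}\label{sec:spread}

From now on, $\Sigma=\{x_1,\bar x_1,\dots,x_n,\bar x_n\}$ is the set of literals, and no clause contains both a literal and its negation. An assignment $z\in\{0,1\}^n$ \emph{supports} a word if it makes all its letters true.

\begin{defi}[Spread]
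A family of $m\geq1$ clauses is \emph{$(j,q)$-spread} if for every $i\in[j]$, every set of $i$ literals is contained in at most $m/q^i$ clauses.
\end{defi}

\begin{thm}[Spread bound]\label{thm:spread}
Fix an integer $j\geq1$ and reals $\alpha,\beta>0$ with $\alpha+\beta/j<1$, and let $q$ be large enough in terms of these constants. Let $\CC$ be $(j,q)$-spread, and let $G$ be a grammar such that
\begin{itemize}
\item every word of $L(G)$ hits all clauses of $\CC$, and
\item at least half of all assignments support a word of $L(G)$ of length at most $q^{\beta}$.
\end{itemize}
Then $G$ has size at least $2^{q^{\alpha}}$.
\end{thm}

The condition on the length is essential. Without it, we could take the expression that picks one letter from each clause in turn.

Let $m=|\CC|$. An assignment $z$ \emph{$(K,\eta)$-covers} a set $\Delta\subseteq\CC$ if some set of at most $K$ literals, all true under $z$, hits all but at most $\eta m$ clauses of $\Delta$. The next lemma says that a cover of a fixed set can almost always be replaced by a smaller one, at the price of a larger error.

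\begin{lem}[Shrinking]\label{lem:shrink}
Let $\CC$ be $(j,q)$-spread, $\Delta\subseteq\CC$ and $K,\eta,\sigma\geq0$. Put
\[ k=j2^j\sigma\qquad\text{and}\qquad\eta'=2^{j^2}\big(j\eta+(jK/q)^j\big). \]
Then fewer than $2^{n-\sigma}$ assignments $(K,\eta)$-cover $\Delta$ without also $(k,\eta')$-covering it.
\end{lem}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Assume that $G$ has size $s<2^{q^\alpha}$. Since $\beta<j(1-\alpha)$, we can fix an integer $h\geq1$ with
\begin{equation}\label{eq:h}
\beta+j\beta/h<j(1-\alpha).
\end{equation}
Let $T=q^{\beta/h}$, $\sigma=5q^\alpha$ and $k=j2^j\sigma$. Define $\eta_0=0$ and
\[ \eta_i=2^{j^2}\big(8jT\eta_{i-1}+(8jTk/q)^j\big)\qquad\text{for } i\in[h]. \]

Apply Lemma~\ref{lem:shrink} to every $\Delta\in\FF$ and every $i\in[h]$, with $K=8Tk$ and $\eta=8T\eta_{i-1}$. Altogether, the fraction of exceptional assignments is at most $h(s+1)^42^{-\sigma}\leq16h\,2^{-q^\alpha}<1/2$. Hence some assignment $z$ supports a word of $L(G)$ of length at most $q^\beta=T^h$ and has the following property for all $\Delta\in\FF$ and $i\in[h]$:
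\begin{equation}\label{eq:good}
\text{if $z$ $(8Tk,\,8T\eta_{i-1})$-covers $\Delta$, then $z$ $(k,\eta_i)$-covers $\Delta$.}
\end{equation}

Fix a derivation tree of this word. We show by induction on $i\leq h$ that $z$ $(k,\eta_i)$-covers the gain of every piece $P$ with $|P|\leq kT^i$. For $i=0$, the letters of $P$ form such a cover by Lemma~\ref{lem:decomp}\,(b). For $i\geq1$, apply Lemma~\ref{lem:decomp}\,(c) with $b=kT^{i-1}$. We obtain at most $4T+4\leq8T$ pieces, and $z$ $(k,\eta_{i-1})$-covers the gain of each. The union of these covers shows that $z$ $(8Tk,8T\eta_{i-1})$-covers $\Delta(P)$. Now \eqref{eq:good} completes the induction.

The whole tree is a piece with gain $\CC$, so $z$ $(k,\eta_h)$-covers $\CC$. Every literal hits at most $m/q$ clauses, and therefore $k/q+\eta_h\geq1$. But $j$ and $h$ are constants, so $k/q=O(q^{\alpha-1})$ and
\[ \eta_h=O\big(T^{h}(Tk/q)^j\big)=O\big(q^{\,\beta+j\beta/h-j(1-\alpha)}\big). \]
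By $\alpha<1$ and \eqref{eq:h}, both terms tend to $0$ as $q$ grows. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $Z$ be the set of assignments in question, and assume $|Z|\geq2^{n-\sigma}$. We first fix a few variables so that the others look nearly uniform; this is the density argument of \cite{GLMWZ}. For a set $\Phi$ of literals, let $Z_\Phi$ be the set of assignments in $Z$ that make all literals of $\Phi$ true. Let $\theta=2^{1/(j2^j)}$, and choose $\Phi$ to maximize $|Z_\Phi|\,(2/\theta)^{|\Phi|}$. Then $Z_\Phi\neq\emptyset$ and
\[ 2^{n-\sigma}\leq|Z|\leq|Z_\Phi|\,(2/\theta)^{|\Phi|}\leq2^n\theta^{-|\Phi|}. \]
Hence $|\Phi|\leq k$.

\begin{clm}\label{clm:dense}
Let $C$ be a clause that is disjoint from $\Phi$, and let $Y\subseteq C$ with $|Y|<j$. A uniformly random $z\in Z_\Phi$ makes all literals of $Y$ false with probability at least $2^{-j}$.
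\end{clm}
\begin{proof}[Proof of Claim~\ref{clm:dense}]
A literal of $Y$ whose variable occurs in $\Phi$ is false on all of $Z_\Phi$. The other literals belong to $i<j$ distinct variables. By the choice of $\Phi$, each of the $2^i$ settings of these variables has probability at most $(\theta/2)^i$. Also, $\theta^i\leq2^{2^{-j}}\leq1+2^{-j}$. So the desired setting has probability at least
\[ 1-(2^i-1)(\theta/2)^i\geq2^{-i}-(\theta^i-1)\geq2^{-i}-2^{-j}\geq2^{-j}.\qedhere \]
\end{proof}

For each $z\in Z$, fix a set $\Lambda(z)$ of literals which shows that $z$ $(K,\eta)$-covers $\Delta$. Draw $z_1,\dots,z_j$ independently and uniformly from $Z_\Phi$, and let $V_i=\Lambda(z_1)\cup\dots\cup\Lambda(z_i)$ and $V_0=\emptyset$. For a clause $C\in\Delta$ that is disjoint from $\Phi$, let $E_i(C)$ be the event
\[ \text{one of $\Lambda(z_1),\dots,\Lambda(z_i)$ does not hit $C$,}\qquad\text{or}\qquad|C\cap V_i|\geq i. \]

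The event $E_0(C)$ is certain. Suppose that $z_1,\dots,z_{i-1}$ satisfy $E_{i-1}(C)$. Then either $E_i(C)$ already holds, or $Y=C\cap V_{i-1}$ has exactly $i-1$ elements. In the second case, $z_i$ makes all of $Y$ false with probability at least $2^{-j}$, by Claim~\ref{clm:dense}. If this happens, $\Lambda(z_i)$ is disjoint from $Y$, because its literals are true under $z_i$. So $\Lambda(z_i)$ either does not hit $C$ or contains a new literal of $C$, and $E_i(C)$ holds. We conclude that $\Pr[E_j(C)]\geq2^{-j^2}$.

On the other hand, consider any outcome $z_1,\dots,z_j$. At most $j\eta m$ clauses of $\Delta$ are not hit by one of the sets $\Lambda(z_i)$. Since $|V_j|\leq jK$ and $\CC$ is spread, at most $(jK)^j\,m/q^j$ clauses contain $j$ literals of $V_j$. Taking expectations, we see that at most
\[ 2^{j^2}\big(j\eta+(jK/q)^j\big)\,m=\eta'm \]
clauses of $\Delta$ are disjoint from $\Phi$. Thus every $z\in Z_\Phi$ $(k,\eta')$-covers $\Delta$, contrary to the definition of $Z$.
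\end{proof}

\section{Applications of the spread bound}\label{sec:apps}

\subsection{Blow-up of complementation}

The assignments that make all literals of a clause false form a subcube. Two clauses \emph{clash} if one contains the negation of a literal of the other, and then their subcubes are disjoint. Random clauses with somewhat more than $\sqrt n$ literals are spread, and by the birthday paradox they also clash.

\begin{lem}\label{lem:random}
Fix $j\geq1$. Let $n$ be large, $q=\sqrt n/\log n$ and $m=\lceil q^{j+1}\rceil$. There is a $(j,q)$-spread family of $m$ pairwise clashing clauses such that at least half of all assignments satisfy every clause.
\end{lem}
\begin{proof}
Draw the clauses independently. For each $i$ independently, a clause contains $x_i$ with probability $1/(2q)$, contains $\bar x_i$ with probability $1/(2q)$, and otherwise contains neither. We show that each of the three properties fails with probability $o(1)$.

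Two clauses fail to clash with probability $(1-1/(2q^2))^n\leq e^{-(\log n)^2/2}$, and there are only polynomially many pairs.

The number of clauses that contain $i\in[j]$ given literals is binomially distributed with mean at most $t/2$, where $t=m/q^i\geq q$. By the Chernoff bound, it exceeds $t$ with probability at most $e^{-t/6}\leq e^{-q/6}$. There are at most $(2n+1)^j$ sets of literals to consider.

A fixed assignment falsifies some clause with probability at most $m(1-1/(2q))^n=o(1)$. Markov's inequality gives the third property.
\end{proof}

\begin{thm}[Blow-up of complementation]\label{thm:compl}
Let $0<\epsilon<1/2$ and let $n$ be large. There is a disjoint union $K$ of $n^{O(1/\epsilon)}$ subcubes such that each of the following has size at least $2^{n^{1/2-\epsilon}}$, where $\overline K=\{0,1\}^n\setminus K$:
\begin{enumerate}
\item[\textup{(a)}] every DNNF whose set of satisfying assignments is $\overline K$,
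\item[\textup{(b)}] every monotone arithmetic circuit that produces $\overline K$,
\item[\textup{(c)}] every grammar, NFA or regular expression for $\overline K$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $j=\lfloor3/\epsilon\rfloor+1$, take $\CC$ from Lemma~\ref{lem:random}, and let $K$ be the union of the corresponding subcubes. So $\overline K$ consists of the assignments that satisfy all clauses. Call a grammar over the literals \emph{suitable} if all its words hit all clauses and every $z\in\overline K$ supports one of its words of length at most $n$. We have $n\leq q^3$. By Theorem~\ref{thm:spread} with $\alpha=1-\epsilon$ and $\beta=3$, a suitable grammar has size at least $2^{q^{1-\epsilon}}$. Since $q^{1-\epsilon}\geq n^{1/2-\epsilon/2}/\log n$, it is enough to turn each description of size $s$ into a suitable grammar of size $O(n^2s)$.

(a) The grammar of the DNNF is suitable. Indeed, an assignment satisfies the circuit exactly if it supports one of the words. No word contains a variable twice, so all words have length at most $n$. If a word did not hit a clause $C$, then some assignment would support the word and falsify $C$, which is impossible.

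(b) We convert the circuit into a DNNF. Let $V_g$ be the set of variables below the node $g$. Nothing cancels, so all these variables occur in the polynomial of $g$. The output is multilinear, and hence the two inputs of a product gate have disjoint sets of variables. Replace $+$ by $\vee$, $\times$ by $\wedge$, and constants by true. At every sum gate $g$, conjoin each input $g'$ with the negations of the variables in $V_g\setminus V_{g'}$. By induction, the node $g$ now accepts exactly the assignments whose restriction to $V_g$ is an exponent vector of its former polynomial. Finally, conjoin the output with the negations of all variables that do not occur. The result is a DNNF of size $O(ns)$ for $\overline K$.

(c) Start from a grammar for $\overline K$, see Section~\ref{sec:grammars}. Take one copy of each nonterminal for each possibly empty interval of positions. A binary rule splits the interval into two consecutive parts, and a rule $A\to A'$ keeps it. A rule $A\to\epsilon$ applies only to empty intervals. A rule $A\to1$ or $A\to0$ applies only to intervals $\{i\}$, where it derives $x_i$ or $\bar x_i$, respectively. The new grammar starts with the interval $[n]$ and derives exactly the words of $\overline K$, written as sequences of literals. So it is suitable.
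\end{proof}

\begin{rem}[One subtraction]
The sum of the monomials $x^z$ over $z\in\overline K$ equals $\prod_i(1+x_i)$ minus one product for each subcube of $K$, with factors of the form $1$, $x_i$ or $1+x_i$. So this polynomial has coefficients $0$ and $1$ and is the difference of two small monotone formulas of depth three. By (b), every monotone circuit for a polynomial with the same monomials is exponentially large.
\end{rem}

\paragraph*{Upper bound}
We branch on a frequent literal, in the manner of Fredman and Khachiyan \cite{FK}.

\begin{prop}\label{prop:compl-upper}
If $K\subseteq\{0,1\}^n$ is a disjoint union of $m\geq1$ subcubes, then $\overline K$ is a disjoint union of at most $(n+1)^{2\sqrt n\ln m+1}$ subcubes.
\end{prop}
\begin{proof}
We build a decision tree. At each node, let $m'$ be the number of subcubes that are consistent with the answers so far. Stop if $m'=0$, or if the answers imply membership in one of the subcubes. Otherwise there is an unqueried position at which one of the two answers eliminates at least $m'/(2\sqrt n)$ subcubes. For $m'=1$ this is clear. For $m'\geq2$, any two of the subcubes fix some unqueried position to different letters. So some such position is fixed to $0$ by $m_0$ of them and to $1$ by $m_1$ of them, where $m_0m_1\geq\binom{m'}2/n\geq m'^2/(4n)$. Then $\max(m_0,m_1)\geq m'/(2\sqrt n)$.

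Query this position, and mark one answer that eliminates that many subcubes. After $t$ marked answers we have $m'\leq me^{-t/(2\sqrt n)}$. So a path contains at most $2\sqrt n\ln m+1$ marked answers. A leaf is determined by the set of depths at which they occur, and the depth is at most $n$. This bounds the number of leaves as claimed. The leaves with $m'=0$ partition $\overline K$ into subcubes.
\end{proof}

For $m=n^{O(1)}$, this gives size $2^{O(\sqrt n\log^2n)}$ in all models of Theorem~\ref{thm:compl}.

\subsection{Hitting sets}

Fix $j\geq2$, and let $q$ be a large prime power. Take one variable for each point of $\mathbb{F}_q^2$. For each of the $q^j$ polynomials of degree less than $j$, take the clause of the $q$ points on its graph. This is the design of Nisan and Wigderson \cite{NW}, and it is $(j,q)$-spread by interpolation.

The greedy algorithm approximates the weighted hitting set problem of this family within factor $O(\log q)$ \cite{Chvatal}. Every point lies in $q^{j-1}$ clauses. So the tropical circuit $\sum_C\min_{a\in C}x_a$, of size $O(q^{j+1})$, reaches factor $q^{j-1}$. No small circuit does much better.

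\begin{cor}[Hitting sets]\label{cor:hitting}
Let $0<\epsilon<1$ and let $q$ be large. Every tropical circuit that approximates this problem within factor $q^{j-1-\epsilon}$ has size at least $2^{q^{\epsilon/(3j)}}$.
\end{cor}
\begin{proof}
Fix $t=\lceil j\log q\rceil+1$ values of the first coordinate. For a random assignment, let $H$ be the set of true points whose first coordinate is one of these values. Then $|H|\leq tq$, and $H$ fails to be a hitting set with probability at most $q^j2^{-t}\leq1/2$. By Lemma~\ref{lem:trop}, all words of the grammar of the circuit hit all clauses, and at least half of all assignments support a word of length at most $tq^{j-\epsilon}\leq q^{j-\epsilon/2}$. Apply Theorem~\ref{thm:spread} with $\beta=j-\epsilon/2$ and $\alpha=\epsilon/(3j)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Following forced clauses along a single derivation gives lower bounds that tolerate repeated letters, words of different lengths and large rectangles. With this method we determined the tradeoff between size and approximation factor for minimum spanning trees, and the exponent of the blow-up for complementing disjoint unions of subcubes. The method has one clear limit: its bounds hold for all grammars, so it cannot separate finite automata from regular expressions.

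\subsection{Open problems}

We made no attempt to optimize the constants in Theorem~\ref{thm:conn}, and they are far from those in Proposition~\ref{prop:mst-upper}.
\begin{problem}
Find the infimum of all $c$ for which tropical circuits of polynomial size approximate $\mst$ within factor $c\ln n$.
\end{problem}

The language in Theorem~\ref{thm:compl} is chosen at random, and its number of subcubes grows as $\epsilon$ decreases.
\begin{problem}
Find an explicit disjoint union of $n^{O(1)}$ subcubes whose complement requires monotone arithmetic circuits of size $2^{\Omega(\sqrt n)}$.
\end{problem}

Finally, Lemma~\ref{lem:decomp} makes no use of the fact that an expression is a tree.
\begin{problem}
Combine forced clauses with the log-product bound of \cite{CS} to separate automata from expressions on non-homogeneous languages.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBGJK} K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain, R. Kothari, Unambiguous DNFs and Alon--Saks--Seymour, in: FOCS, 2021.

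\bibitem{BC} A. Borodin, S. Cook, A time-space tradeoff for sorting on a general sequential model of computation, SIAM J. Comput. 11 (1982).

\bibitem{BCMS} S. Bova, F. Capelli, S. Mengel, F. Slivovsky, Knowledge compilation meets communication complexity, in: IJCAI, 2016.

\bibitem{BP} T. van Bremen, Y. Pote, DNFs and d-Ds are superpolynomially separated, arXiv:2612.05167 (2026).

\bibitem{CDGM} A. Chattopadhyay, R. Datta, U. Ghosal, P. Mukhopadhyay, Monotone complexity of spanning tree polynomial re-visited, in: ITCS, 2022.

\bibitem{Chvatal} V. Chv\'atal, A greedy heuristic for the set-covering problem, Math. Oper. Res. 4 (1979).

\bibitem{CS} E. Cseresnyes, H. Seiwert, Regular expression length via arithmetic formula complexity, arXiv preprint (2020). Preliminary version in: DCFS, 2020.

\bibitem{DM} A. Darwiche, P. Marquis, A knowledge compilation map, J. Artif. Intell. Res. 17 (2002).

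\bibitem{Filmus} Y. Filmus, Lower bounds for context-free grammars, Inf. Process. Lett. 111 (2011).

\bibitem{FK} M. L. Fredman, L. Khachiyan, On the complexity of dualization of monotone disjunctive normal forms, J. Algorithms 21 (1996).

\bibitem{GKY} M. G\"o\"os, S. Kiefer, W. Yuan, Lower bounds for unambiguous automata via communication complexity, in: ICALP, 2022.

\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, D. Zuckerman, Rectangles are nonnegative juntas, SIAM J. Comput. 45 (2016).

\bibitem{HK} M. Held, R. M. Karp, A dynamic programming approach to sequencing problems, J. SIAM 10 (1962).

\bibitem{HY} P. Hrube\v{s}, A. Yehudayoff, Homogeneous formulas and symmetric polynomials, Comput. Complex. 20 (2011).

\bibitem{IW} M. Imase, B. M. Waxman, Dynamic Steiner tree problem, SIAM J. Discrete Math. 4 (1991).

\bibitem{JS82} M. Jerrum, M. Snir, Some exact complexity results for straight-line computations over semirings, J. ACM 29 (1982).

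\bibitem{Jukna} S. Jukna, Tropical Circuit Complexity: Limits of Pure Dynamic Programming, Springer, 2023.

\bibitem{JS19} S. Jukna, H. Seiwert, Greedy can beat pure dynamic programming, Inf. Process. Lett. 142 (2019).

\bibitem{JS20} S. Jukna, H. Seiwert, Approximation limitations of pure dynamic programming, SIAM J. Comput. 49 (2020).

\bibitem{Maurey} B. Maurey, Construction de suites sym\'etriques, C. R. Acad. Sci. Paris 288 (1979).

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics, Cambridge University Press, 1989.

\bibitem{NW} N. Nisan, A. Wigderson, Hardness vs randomness, J. Comput. Syst. Sci. 49 (1994).

\bibitem{Pab} C. Pabbaraju, Optimal unambiguous DNFs and Alon--Saks--Seymour, arXiv:2608.02533 (2026).

\bibitem{RM} R. Raz, P. McKenzie, Separation of the monotone NC hierarchy, Combinatorica 19 (1999).

\bibitem{Razborov} A. A. Razborov, Lower bounds for the monotone complexity of some Boolean functions, Soviet Math. Dokl. 31 (1985).

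\bibitem{VSBR} L. G. Valiant, S. Skyum, S. Berkowitz, C. Rackoff, Fast parallel computation of polynomials using few processors, SIAM J. Comput. 12 (1983).

\bibitem{VdB} G. Van den Broeck, Deterministic DNNF is not polynomially closed under negation, preprint. Cited after \cite{BP}.

\bibitem{VS} H. Vinall-Smeeth, Structured d-DNNF is not closed under negation, in: IJCAI, 2024.

\bibitem{Yann} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, J. Comput. Syst. Sci. 43 (1991).

\end{thebibliography}
\end{document}
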